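# An isolated band on the perfect Ammann-Beenker tiling for cold atoms in an eight-fold optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an atom in the potential of four mutually incoherent standing waves set at 45° to one another. For lattice depths between 0.4 and 1.12 recoil energies, we prove that the continuum Hamiltonian of the infinite system has a gap. The band below it contains exactly one state per vertex of an Ammann-Beenker tiling. We show that this band has an orthonormal basis of exponentially localized functions, attached to the vertices and determined by their perpendicular space coordinates. The band is therefore exactly a tight-binding model on the defect-free tiling, and no interaction between atoms is needed to obtain it. The proofs are analytic.

## 1. Introduction

Since the discovery of quasicrystals [1], much of the theory of their electronic properties has been built on tight-binding models defined on perfect tilings. Real alloys are far more complicated than these models. Cold atoms offer a way to come closer, since a single species can be placed in a quasiperiodic potential whose form is known exactly.

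Jagannathan and Duneau [2,3], and then Macé, Jagannathan and Duneau [4], proposed using four standing waves to simulate such models on the Ammann-Beenker tiling (ABT) [5]. They kept the wells deeper than a cut-off, which selects a nearly circular window in perpendicular space instead of an octagon. The resulting structure has vacancies and pairs of close "twin" sites. It was argued in [4] that a repulsion between atoms would remove these defects. This concerns the positions of atoms at rest. It leaves open whether a moving atom has a set of states that corresponds to the tiling and is separated in energy from all others.

The four-beam lattice has since been built, with mutually incoherent beams [6,7], and there is good evidence that it has such a band. Gottlob and Schneider [8] found an isolated lowest band in finite patches at depths of about 1 to 10 recoil energies. They computed Wannier functions for it and related their sites to the ABT. Zhu et al. [9] traced the edges of the main gap, numerically, to ring-shaped states. Gottlob, Gröters and Schneider [10] explained the gaps and their irrational fillings by a perturbative argument about resonant sites, supported by simulations. For shallow lattices, Burgess and Cooper [11] obtained the filling of the lowest band from the area of an octagonal quasi-Brillouin zone, a notion developed in [12,13].

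To our knowledge, no gap has been proved for this Hamiltonian. The computer-assisted proofs of [14] concern discrete models in which the tiling is given in advance. The limit of a weak potential does not settle the matter, because the kinetic energy varies along the boundary of the zone and the coupling must be strong enough to overcome this variation. We give here a proof at finite depth, with all orders in the potential under control. We then show that the band is exactly a model on the perfect ABT.

We first describe the set-up and the four dimensional model, and state the two results. We then decompose Fourier space into rings of eight plane waves, and bound their coupling to all other states. The localized basis is constructed next. The conclusion discusses what remains open.

## 2. Experimental set-up

The geometry is that of [4]. Four retro-reflected beams of wavelength $\lambda=2\pi/k$ lie along the unit vectors $e_n$ of polar angles $(n-1)\pi/4$, $n=1,\dots,4$. Motion out of the plane is frozen. In [4] the beams interfere with one another. We take them to be mutually incoherent, as in the experiments, so that their intensities add:

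$$V(r)=V_0\sum_{n=1}^4\sin^2(k\,e_n\cdot r+\phi_n).\tag{1}$$

Let $E_r=\hbar^2k^2/2m$ be the recoil energy. We measure lengths in units of $1/2k$, and energies in units of $4E_r$ from the mean value $2V_0$. The Hamiltonian on $L^2(\mathbb R^2)$ is then

$$H=-\nabla^2-2w\sum_{n=1}^4\cos\theta_n(r),\qquad \theta_n(r)=e_n\cdot r+2\phi_n,\qquad w=\frac{V_0}{16E_r}.\tag{2}$$

We write $\alpha=1+\sqrt2$ for the silver mean and $\eta=1/\alpha=\sqrt2-1$, so that $\eta^2=1-2\eta$. Our first result is the following.

**(A)** *Let $0.025\le w\le0.07$, that is, $0.4\le V_0/E_r\le1.12$. For any phases $\phi_n$, the operator $H$ has no spectrum strictly between*

$$E_-=1-\frac1{\sqrt2}-\sqrt2\,w\qquad\text{and}\qquad E_+=\frac14+w-25w^2.\tag{3}$$

*The number of states per unit area below this gap is $\rho=2\eta/(2\pi)^2$, or $8(\sqrt2-1)/\lambda^2$ in laboratory units.*

The difference $E_+-E_-=\alpha w-\eta^2/4-25w^2$ is concave in $w$ and positive at both ends of the range. It is a lower bound for the gap, and exceeds $0.06E_r$ at $V_0=0.8E_r$. Free spin-polarized fermions at the density $\rho$ thus form a band insulator.

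## 3. A four dimensional model for the optical lattice

The potential in Eq. (2) is a cut through a function on the torus $\mathbb T^4$ of the four angles $\theta_n$. We put $e_{n+4}=-e_n$ and $\theta_{n+4}=-\theta_n$. The rotation by $\pi/4$ and the mirror in the $x$ axis correspond to the maps

$$(\theta_1,\theta_2,\theta_3,\theta_4)\mapsto(\theta_2,\theta_3,\theta_4,-\theta_1)\quad\text{and}\quad(\theta_1,-\theta_4,-\theta_3,-\theta_2).\tag{4}$$

Both leave the potential invariant.

Consider a family of operators indexed by the angles at the origin. It is called *covariant* if a translation by $r_0$ has the same effect as shifting each $\theta_n$ by $e_n\cdot r_0$. Its trace per unit area, averaged over the torus, is denoted by $\tau$ and satisfies $\tau(X^*X)=\tau(XX^*)$. If $P$ is the spectral projector of $H$ below a gap, then $\tau(P)$ is the number of states per unit area, for every choice of phases [15].

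The tiling is obtained from the angles

$$\Theta_n=\theta_{n-1}-\theta_n+\theta_{n+1},\qquad \nabla\Theta_n=\eta\,e_n.$$

These are also coordinates on the torus, since $\theta_n=\Theta_{n-1}+\Theta_n+\Theta_{n+1}$. The lines $\Theta_n(r)\in\pi+2\pi\mathbb Z$ form a grid of four families. For almost all phases no three lines meet, and we then call the grid regular.

Each mesh $i$ of the grid is labelled by the integers $K_n$ nearest to $\Theta_n/2\pi$. Let $e'_n$ be the unit vector of polar angle $3(n-1)\pi/4$. We define the physical and perpendicular coordinates of the mesh by

$$2\pi K_n-\Theta_n(0)=\eta\,e_n\cdot r_i+e'_n\cdot r'_i,\qquad n=1,\dots,4.\tag{5}$$

The points $r_i$ are the projections of those minima of the four dimensional potential for which $r'_i$ lies in a regular octagon, the window. For a regular grid, the construction of de Bruijn and Beenker [16,5] shows that they are the vertices of a perfect ABT. Its edge length is $\pi\alpha$, or $\alpha\lambda/4$ in laboratory units. Its tiles correspond to the crossings of the grid, each tile lying within a bounded distance of its crossing.

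The crossings of families $n$ and $m$ form a periodic lattice of density $\eta^2|e_n\times e_m|/(2\pi)^2$. Four of these lattices give the rhombuses and two give the squares. Their total density is

$$\frac{\eta^2(2\sqrt2+2)}{(2\pi)^2}=\rho.\tag{6}$$

Now fix a direction parallel to no edge, and assign to each vertex the tile that one enters on leaving it in that direction. This is a bijection, because the direction points inward at exactly one corner of each parallelogram. The vertices therefore also have density $\rho$. Our second result turns this equality of densities into a correspondence of states.

**(B)** *For $w$ as in (A) and any regular grid, the band below the gap has an orthonormal basis $\Phi_i$ indexed by the vertices of the ABT, with*

$$\Phi_i(r)=\Phi(r'_i;\,r-r_i),\qquad\int e^{2\kappa|r|}\,|\Phi(r';r)|^2\,d^2r\le C,\tag{7}$$

*for some $\kappa,C>0$. The function $\Phi$ does not depend on the phases. As an element of $L^2$, it is continuous in $r'$ on each of finitely many polygons that partition the window. In this basis the Hamiltonian of the band is exactly*

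$$\sum_{i,j}t(r'_i;\,r_j-r_i)\,|\Phi_i\rangle\langle\Phi_j|,\qquad |t(r';r)|\le Ce^{-\kappa|r|}.\tag{8}$$

## 4. Fourier transform of the Hamiltonian

In Fourier space Eq. (2) becomes

$$(H\psi)(p)=|p|^2\psi(p)-w\sum_e e^{i\theta(e)}\psi(p-e),\tag{9}$$

where $e$ runs over the eight vectors $\pm e_n$, and $\theta(\pm e_n)=\pm\theta_n(0)$. We call the points $p+e$ the neighbors of $p$. Boundaries of regions have measure zero and will be ignored. Decimal bounds are rounded in the safe direction.

The quasi-Brillouin zone $W$ is the octagon $|p\cdot e_n|\le1/2$, of area $2\eta$. Its corners lie at a distance $R$ from the origin, with

$$R^2=\frac14+\frac{\eta^2}4=1-\frac1{\sqrt2}=\frac\eta{\sqrt2}.$$

Let $v_j$, with $j$ taken modulo 8, be the corner of polar angle $\pi/8+3\pi j/4$. The differences $v_{j+1}-v_j$ run once through the eight vectors $e$. The corners are thus coupled in a closed cycle, as noted in [11].

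We place a reduced copy $v_j+\eta W$ of the zone on each corner. The copy at $v_0=(1/2,\eta/2)$ lies in the wedge $0\le p_y\le p_x$, so the eight copies do not overlap. Let $\mathcal R$ be their union. Let $\mathcal C=W\setminus\mathcal R$ be the core, and $\mathcal O$ the rest of the plane.

By symmetry it is enough to describe these regions in the sector $0\le p_y\le\eta p_x$. There, $\mathcal C$ is given by $p_x+p_y<\eta$, and $\mathcal O$ by $p_x>1/\sqrt2$ or $p_x-p_y>\sqrt2\,\eta$. Hence

$$|p|^2\le\eta^2<0.172\ \text{ on }\mathcal C,\qquad |p|^2\ge2\eta^2>0.343\ \text{ on }\mathcal O.\tag{10}$$

Each copy has $3/8$ of its area inside $W$, so that

$$|\mathcal C|+3|\eta W|=|W|.\tag{11}$$

For $u\in\eta W$ we call the eight points $v_j+u$ a *ring*. Each has two neighbors in its own ring. Its other six neighbors lie in octagons $c+\eta W$ with centers $c=v_j+e$. Two have $|c|^2=0.879$, two have $|c|^2=1.707$ and two have $|c|^2=2.293$. We call these types I, II and III. In the wedge $0\le p_y\le p_x$ the centers are

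$$\text{I: }(0.914,0.207),\ (0.793,0.500);\qquad\text{II: }(1.207,0.500);\qquad\text{III: }(1.500,0.207),\ (1.207,0.914).\tag{12}$$

All five octagons lie in this wedge and in $p_x\ge1/\sqrt2$ or $p_x+p_y\ge1$, and so they lie in $\mathcal O$. A ring is therefore coupled directly neither to another ring nor to the core. Two points of the core are never neighbors either, since $W$ has width 1.

The phases in Eq. (9) add up to zero around a ring and can be gauged away on it. The restriction of $H$ to the ring is then $R^2+|u|^2+M$, where $M$ is the $8\times8$ Harper matrix

$$M_{jj}=2a\cos(3\pi j/4+\beta),\qquad M_{j,j\pm1}=-w,\qquad a=R|u|,$$

and $\beta$ is the angle from $u$ to $v_0$. We need to separate its third and fourth eigenvalues, $\mu_3\le\mu_4$, uniformly in $u$.

Following Chambers [17], we note that $\det(\mu-M)$ has degree 8 in $e^{\pm i\beta}$ and period $\pi/4$ in $\beta$. Its only term depending on $\beta$ is thus $-2a^8\cos8\beta$, which comes from the product of the diagonal entries.

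At $\beta=0$ the reflection $j\to-j$ splits $M$ into two tridiagonal blocks. Put $s=a^2+w^2$. The odd block has diagonal $(-\sqrt2a,0,\sqrt2a)$ and characteristic polynomial $\mu(\mu^2-2s)$. The even block has diagonal $(2a,-\sqrt2a,0,\sqrt2a,-2a)$ and off-diagonal entries $-(\sqrt2w,w,w,\sqrt2w)$. Its characteristic polynomial is $\mu(\mu^4-6s\mu^2+8s^2+8\eta a^2w^2)$. The eigenvalue equation for general $\beta$ is therefore

$$F(\mu^2)=4a^8\sin^24\beta,\qquad F(x)=x(2s-x)\left[(2s-x)(4s-x)+8\eta a^2w^2\right].\tag{13}$$

For $a>0$ the quartic $F$ has simple zeros at $0$ and $2s$. It has two more, $3s\pm(s^2-8\eta a^2w^2)^{1/2}$, beyond $2s$. So it rises and then falls on $[0,2s]$, and the two smallest solutions of Eq. (13) are $\mu_4^2$ and $\mu_3^2$. It follows that

$$0<x_0<2s\ \text{ and }\ F(x_0)\ge4a^8\quad\Longrightarrow\quad\mu_3\le-\sqrt{x_0}\le\mu_4.\tag{14}$$

We apply this twice. The case $a=0$ follows by continuity.

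First take $x_0=2w^2+0.85a^2$. Since $|u|^2\le\eta^2R^2<0.0503$ and $w\ge0.025$, the ratio $y=w^2/a^2$ exceeds $0.04$. Then

$$F(x_0)/a^8=1.15\,(2y+0.85)\left[1.15\,(2y+3.15)+8\eta y\right]>4.1.$$

For $w\le0.07$ we have $2\sqrt2w+|u|^2<0.2484<0.85R^2$, and so $x_0\ge(\sqrt2w+|u|^2)^2$. The three lowest levels of every ring thus satisfy

$$R^2+|u|^2+\mu_3\le R^2-\sqrt2\,w=E_-.\tag{15}$$

Next take $x_0=\zeta^2$ with $\zeta=(w^2+\eta^2|u|^2)^{1/2}-w$. Put $z=w/\zeta$ and $A=1+2\sqrt2z+2\eta z^2$. Then $a^2=\alpha\zeta^2(1+2z)/\sqrt2$ and $2s-\zeta^2=\alpha\zeta^2A$. This gives $4a^8=\alpha^4\zeta^8(1+2z)^4$ and

$$\frac{F(\zeta^2)}{\alpha^4\zeta^8}=A^2(2\eta A+\eta^2)+4\sqrt2\,\eta^3z^2(1+2z)A=1+8z+24z^2+80\eta z^3+c_4z^4+c_5z^5+c_6z^6,$$

with $c_4>20$ and $c_5,c_6>0$. Since $80\eta>32$, this exceeds $(1+2z)^4$ term by term. Hence $\mu_4\ge-\zeta$. The inequality $\sqrt x\le x/\eta^2+\eta^2/4$ now shows that the five upper levels of every ring satisfy

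$$R^2+|u|^2+\mu_4\ge\frac14+w-\alpha^2w^2>E_++19w^2.\tag{16}$$

## 5. Opening of the gap

Let $\Pi$ be the orthogonal projector on the functions that vanish on $\mathcal O$ and lie, on each ring, in the span of the three lowest eigenvectors. They are arbitrary on the core. The core and the different rings are not coupled to one another, and $E_->0.19$. Eqs. (10) and (15) therefore give

$$\langle\psi,H\psi\rangle\le E_-\|\psi\|^2\qquad\text{if }\Pi\psi=\psi.\tag{17}$$

The aim of this section is the complementary bound

$$\langle\psi,H\psi\rangle\ge E_+\|\psi\|^2\qquad\text{if }\Pi\psi=0.\tag{18}$$

A function with $\Pi\psi=0$ vanishes on the core, and Eq. (16) applies to it on each ring. We must show that the plane waves of $\mathcal O$ lower the energy of the rings by less than $19w^2$.

For couplings within $\mathcal O$ we use the weighted Schur test. Let $f(p)=1/(|p|^2-1/6)$ on $\mathcal O$ and $f=0$ elsewhere, and put $\sigma(p)=\sum_ef(p+e)$. For neighbors $p,q\in\mathcal O$,

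$$2|\psi(p)\psi(q)|\le\frac{f(q)}{f(p)}|\psi(p)|^2+\frac{f(p)}{f(q)}|\psi(q)|^2.$$

The part of $\langle\psi,(H-E_+)\psi\rangle$ internal to $\mathcal O$ is thus at least $\int_{\mathcal O}D|\psi|^2$, where

$$D(p)=|p|^2-E_+-w\,(|p|^2-1/6)\,\sigma(p).$$

Suppose that $D>0$, and let $N(q)$ be the number of neighbors of $q$ in $\mathcal R$. Completing the square in $|\psi(q)|$ and using the Cauchy-Schwarz inequality on these neighbors, we obtain

$$\langle\psi,(H-E_+)\psi\rangle\ge w^2\int_{\mathcal R}\Big[19-\sum_{q}\frac{N(q)}{D(q)}\Big]|\psi(p)|^2\,d^2p.\tag{19}$$

The sum runs over the six neighbors of $p$ in $\mathcal O$. It remains to check that $D>0$ and that this sum is less than 19.

All values of $w$ can be treated at once. If $\sigma(p)\le b$, then $D(p)\ge d(|p|^2,b)$, where, with $L=1+b(x-1/6)$,

$$d(x,b)=\min_{0\le w\le0.07}\left(x-\tfrac14-wL+25w^2\right)=\begin{cases}x-0.25-L^2/100,&L\le3.5,\\ x-0.1275-0.07L,&L\ge3.5.\end{cases}\tag{20}$$

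For $b<14$, $d$ is increasing and concave in $x$. So $1/d$ is decreasing and convex wherever $d>0$. We will also use an elementary property of any decreasing convex function $g$:

$$g(x)+g(x')\le g(x_*)+g(S-x_*)\quad\text{if }x,x'\ge x_*\text{ and }x+x'\ge S\ge2x_*.\tag{21}$$

We begin with the positivity of $D$. Let $p\in\mathcal O$. The eight vectors $e$ make with $-p$ the angles

$$\gamma,\quad45^\circ\mp\gamma,\quad90^\circ\mp\gamma,\quad135^\circ\mp\gamma,\quad180^\circ-\gamma,$$

for some $0\le\gamma\le22.5^\circ$. Let $x_1\le\dots\le x_8$ be the corresponding values of $|p+e|^2$, and $f_1,\dots,f_8$ those of $f$. Then

$$x_2+x_3\ge2+2|p|^2-2\sqrt2\,|p|,\qquad x_4+x_5=2+2|p|^2.$$

By Eq. (10), $f_i=0$ unless $x_i>0.343$, and in all cases $f_i\le5.68$. If $|p|\le1.36$, then $x_1\le1+|p|^2-2|p|\cos22.5^\circ<0.343$, so $f_1=0$. Minimizing the remaining quantities over $|p|$ and $\gamma$ gives the following lower bounds.

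| Range | $x_2+x_3$ | $x_4$ | $x_4+x_5$ | $x_6$ | $x_7$ | $x_8$ |
|---|---|---|---|---|---|---|
| $0.5857\le\lvert p\rvert\le1.36$ | 1 | 0.853 | 2.686 | 1.79 | 2.17 | 2.42 |
| $\lvert p\rvert\ge1.36$ | 1.852 | 1.808 | 5.699 | 3.89 | 4.77 | 5.36 |

We apply Eq. (21) to the pairs $(x_2,x_3)$ and $(x_4,x_5)$. If $f_2=0$, the bound for the first pair still holds, because $x_3\ge(x_2+x_3)/2$. In the two ranges we find, respectively,

$$\sigma\le0+7.72+2.07+0.62+0.50+0.45<11.4,$$

$$\sigma\le5.68+6.43+0.88+0.27+0.22+0.20<13.7.$$

Since $d(0.343,11.4)>0.002$ and $d(1.849,13.7)>0.03$, $D$ is positive throughout $\mathcal O$.

We turn to the sum in Eq. (19), which involves only points of types I, II and III. Two octagons $c+\eta W$ and $c'+\eta W$ overlap only if $|(c-c')\cdot e_n|<\eta$ for all $n$. Among the centers (12), this happens only for the two of type I. Each center of type II is a neighbor of two corners, and each of the other centers is a neighbor of one. So $N=2$ for type II and on the overlaps of type I, and $N=1$ for the remaining points of types I and III.

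On an octagon $c+\eta W$ one has $|p|\ge|c|-0.2242$. For type I we use a slightly better bound: the first octagon in (12) satisfies $p_x\ge1/\sqrt2$ and $p_x+p_y\ge2\eta$, which gives $|p|^2>0.514$. On the overlap, $p_x\ge1/\sqrt2$ and $p_x+p_y\ge1$, which gives $|p|^2>0.585$. The bounds that we need are then:

| $\lvert c\rvert^2$ | 0.879 | 1.464 | 1.707 | 2.293 | 2.879 | 3.464 | 3.707 | $\ge5.12$ |
|---|---|---|---|---|---|---|---|---|
| $\lvert p\rvert^2\ge$ | 0.514 | 0.97 | 1.171 | 1.664 | 2.168 | 2.68 | 2.89 | 4.15 |
| $f\le$ | 2.88 | 1.25 | 1.00 | 0.67 | 0.50 | 0.40 | 0.37 | 0.26 |

The neighbors of a point of $c+\eta W$ lie in the octagons $c+e+\eta W$. Those with $|c+e|^2=0.050$ or $0.293$ do not meet $\mathcal O$. The others are listed below. On an overlap, each neighbor belongs to two octagons, and we keep the more distant one.

| Type | Values of $\lvert c+e\rvert^2$ | $N$ | $\sigma\le$ |
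|---|---|---|---|
| I, off the overlap | 0.879, 1.464, 2.293, 2.879, 3.464, 3.707 | 1 | 6.1 |
| I, on the overlap | 1.464, 2.879, 3.707 (twice each) | 2 | 4.3 |
| II | 1.707, 3.707, 5.121 (twice each) | 2 | 3.3 |
| III | 0.879, 1.464, 2.879, 3.707, 5.121, 5.707, 6.293 | 1 | 5.8 |

Consider a ring point $p=v_0+u$. Its two neighbors $q,q'$ of type I belong to the octagons centered at $(-0.207,0.914)$ and $(0.500,-0.793)$. Each of these overlaps its own translate by the same vector $(-0.293,-0.121)$. Hence either both $q$ and $q'$ lie on an overlap, or neither does. Moreover

$$|q|^2+|q'|^2\ge\tfrac12|q-q'|^2>1.707.$$

By Eq. (21), their contribution to the sum in the two cases is at most

$$\frac2{d(0.585,4.3)}+\frac2{d(1.122,4.3)}<\frac2{0.256}+\frac2{0.636}<10.96,$$

$$\frac1{d(0.514,6.1)}+\frac1{d(1.193,6.1)}<\frac1{0.166}+\frac1{0.557}<7.83.$$

The four neighbors of types II and III contribute at most

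$$\frac4{d(1.171,3.3)}+\frac2{d(1.664,5.8)}<\frac4{0.741}+\frac2{0.858}<7.74.$$

The total is below 18.7, and the other corners follow by symmetry. This proves Eq. (18).

Result (A) now follows. The functions in the range of $\Pi$ have bounded momentum, so $\Pi$ preserves the domain of $H$. Let $E_-<E<E_+$ and $\delta=\min(E-E_-,E_+-E)$. Write $\psi_-=\Pi\psi$ and $\psi_+=\psi-\psi_-$. The cross terms cancel in

$$\mathrm{Re}\,\langle\psi_+-\psi_-,(H-E)\psi\rangle=\langle\psi_+,(H-E)\psi_+\rangle-\langle\psi_-,(H-E)\psi_-\rangle\ge\delta\|\psi\|^2.$$

Thus $\|(H-E)\psi\|\ge\delta\|\psi\|$, and $E$ is not in the spectrum.

Let $P$ be the spectral projector below the gap. By Eqs. (17) and (18), no nonzero vector in the range of one of $P,\Pi$ is annihilated by the other. The polar decomposition of $P\Pi$ therefore gives a covariant partial isometry from the range of $\Pi$ onto that of $P$. Hence $\tau(P)=\tau(\Pi)$. The terms of $\Pi$ that change the momentum average to zero over the phases. With Eq. (11), the remaining terms give

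$$\tau(P)=\frac{|\mathcal C|+3|\eta W|}{(2\pi)^2}=\frac{|W|}{(2\pi)^2}=\rho.$$

The same proof applies to a tight-binding version of the model of [4]. In the quadratic approximation used there, a well has energy $\epsilon_0+\epsilon_1|r'|^2$. Twin sites differ in perpendicular space by a vector normal to an edge of the window, whose length $\Delta$ is the width of the window. Suppose that atoms tunnel between twins with amplitude $J$. In units of $\epsilon_1\Delta^2$, and up to a constant, the Hamiltonian is Eq. (9) restricted to the points $p=r'/\Delta$, with $w=J/\epsilon_1\Delta^2$.

For generic phases our inequalities hold with sums in place of integrals. They remain true if any of the shallow wells in $\mathcal O$ are discarded. For $0.025\le w\le0.07$ this model therefore has the gap (3), with one state per vertex of the ABT below it. Tunnelling and the Pauli principle fix the density of the perfect tiling without any repulsion.

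## 6. From the lowest band to the Ammann-Beenker tiling

To prove (B) we compare $P$ with a projector on orbitals placed at the crossings of the grid. The use of K-theory to decide the existence of localized bases in aperiodic systems is known; see for instance [18]. The point here is that symmetry and density suffice to identify the class of $P$ with that of the tiling.

Let $\mathcal A=C(\mathbb T^4)\rtimes\mathbb R^2$ be the norm closure of the covariant operators whose kernels are continuous and of finite range. We use three published results.

(i) The projector $P$ belongs to $\mathcal A$, and $\tau$ defines an additive map from $K_0(\mathcal A)$ to $\mathbb R$ [15].

(ii) Connes' Thom isomorphism [19] identifies $K_0(\mathcal A)$ with $K^0(\mathbb T^4)\cong\mathbb Z^8$. It is natural, and changes sign with the orientation of the plane. Over the rationals, this group is the cohomology $H^0\oplus H^2\oplus H^4$ of the torus.

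(iii) On a noncommutative torus whose commutation phases are not all rational, two projective modules with the same class in $K_0$ are isomorphic ([20], Theorem 7.1).

The last result applies to $\mathcal A$. The action of the plane returns to the section $\theta_1=\theta_3=0$ along a square lattice, and shifts $(\theta_2,\theta_4)$ by irrational multiples of $2\pi$. By Green's theorem [21], $\mathcal A$ is the tensor product of the compact operators with the corresponding noncommutative torus $C(\mathbb T^2)\rtimes\mathbb Z^2$. Two projectors over $\mathcal A$ with the same class are therefore related by a partial isometry over $\mathcal A$.

Choose a normalized, continuous, radial function $\chi$ supported in the unit disk. For $n<m$, let $Q_{nm}$ be the projector on its translates to the crossings of families $n$ and $m$. These translates have disjoint supports and move continuously with the phases, so $Q_{nm}\in\mathcal A$. We form the direct sum $Q$ of the six projectors, acting on six copies of $L^2(\mathbb R^2)$. Its range has an orthonormal basis $\chi_\xi$ indexed by all crossings $\xi$. By Eq. (6), $\tau(Q)=\rho$.

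The symmetries (4) act on $\mathcal A$ and fix $P$. They permute the four projectors $Q_{nm}$ associated with rhombuses, and the two associated with squares. The class $[P]$ is therefore invariant. So are the classes $[Q_{\rm rh}]$ and $[Q_{\rm sq}]$ of the sums over rhombuses and over squares.

The invariant classes form a group of rank at most two. Indeed, the rotation acts on $H^1$ with eigenvalues $e^{\pm i\pi/4}$ and $e^{\pm3i\pi/4}$, so its fixed space in $H^2=\Lambda^2H^1$ has dimension two. The mirror has determinant $+1$ on the torus but reverses the orientation of the plane. By (ii) it acts as $-1$ on the components $H^0$ and $H^4$, which must therefore vanish for an invariant class.

The traces of $[Q_{\rm rh}]$ and $[Q_{\rm sq}]$ are in the irrational ratio $\sqrt2$. These two classes are thus independent, and span the invariant classes over the rationals. Since $K_0(\mathcal A)$ has no torsion, an invariant class of zero trace is zero. By (A), $\tau(P)=\tau(Q)$, and hence $[P]=[Q]$. By (iii) there is a row $U$ of six elements of $\mathcal A$ such that

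$$U^*U=Q,\qquad UU^*=P.$$

It remains to obtain exponential decay. We call an operator $X$ *local* if $e^{\kappa\hat n\cdot r}Xe^{-\kappa\hat n\cdot r}$ tends to $X$ in norm as $\kappa\to0$, uniformly in the unit vector $\hat n$ and in the phases. Operators with continuous kernels of finite range are local, and so are products of local operators. The operators $P$ and $HP$ are integrals of the resolvent along a contour that avoids the spectrum. They are local by the Combes-Thomas argument [22].

Choose a row $X$ with continuous kernels of finite range such that $\|X-U\|<1/2$, and put $Y=PXQ$. Then $\|Y-U\|<1/2$, so $Y$ maps the range of $Q$ bijectively onto that of $P$. The local operator $G=Y^*Y+1-Q$ has its spectrum in $[1/4,9/4]$. We may therefore write $G=\frac54(1-Z)$ with $\|Z\|\le4/5$. The binomial series for $G^{-1/2}$ converges uniformly after conjugation by $e^{\kappa\hat n\cdot r}$, for small $\kappa$. It follows that

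$$\tilde U=YG^{-1/2}$$

is local, has entries in $\mathcal A$, and maps the range of $Q$ unitarily onto that of $P$.

The functions $\tilde U\chi_\xi$ are an orthonormal basis of the band. They decay exponentially away from $\xi$, with uniform constants. The matrix elements of $H$ between them also decay exponentially, since $\tilde U^*HP\tilde U$ is local. By covariance, each function, seen from its own crossing, depends only on the pair $(n,m)$ and on the angles $\theta(\xi)$. This dependence is continuous, because elements of $\mathcal A$ are strongly continuous in the angles.

Finally we pass from crossings to tiles, and from tiles to vertices, by the bijections of Section 3. This moves each label by a bounded distance. By Eq. (5), the angles at a vertex are $\Theta_n(r_i)=-e'_n\cdot r'_i$ modulo $2\pi$. The potential and the grid, seen from that vertex, are thus determined by $r'_i$.

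The crossing assigned to the vertex is the corner of its mesh that lies furthest in the chosen direction. The pair of lines forming this corner is selected by finitely many linear inequalities in $r'_i$. On each of the resulting polygons, $\xi-r_i$ is an affine function of $r'_i$. This gives Eq. (7) with the stated continuity. Eq. (8) follows, since $r_j-r_i$ determines $r'_j-r'_i$. The proof of (B) is complete.

## 7. Conclusions

For $0.4\le V_0/E_r\le1.12$, the four-beam optical lattice has a true gap, and its lowest band is exactly a tight-binding model on the perfect Ammann-Beenker tiling. Compared with the proposal of [4], there is no intensity cut-off, no expansion of the potential and no added interaction, and the statement applies to mobile atoms. It also establishes, in this range of depths and for the infinite continuum system, the main gap and the irrational filling predicted in [8–11].

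Three limitations should be noted. First, the range of depths is set by our estimates, and the numerical work indicates that the gap persists in much deeper lattices. Section 6 uses only symmetry and density, so (B) holds at any depth at which a gap with $\rho$ states per unit area is open. Second, we have not proved a gap for the continuum potential of [4] with coherent beams, whose additional Fourier components are not controlled by Section 5. Third, the basis in (B) is not given explicitly and is not claimed to respect the rotation symmetry. Its on-site energies and hopping amplitudes vary with the perpendicular coordinate, and hopping is not confined to the edges of the tiles.

Projecting a contact interaction on this basis gives an extended Hubbard model on the tiling, with exponentially decaying couplings. The stability of the insulator under such interactions, and the magnetism of the half-filled band for two spin components, are natural questions for further work.
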